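\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=cyan}

\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{eg}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\qbin}[2]{\begin{bmatrix}{#1}\\ {#2}\end{bmatrix}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sq}{\mathsf{q}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lk}{lk}

\title[Inverted state sums and torus integrals]{Inverted state sums, torus integrals, and the Melvin--Morton--Rozansky expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

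\begin{document}

\begin{abstract}
S.~Park proved a conjecture of S.~Gukov and C.~Manolescu for homogeneous braid links, by showing that an inverted $R$-matrix state sum re-sums the Melvin--Morton--Rozansky expansion. We give a short proof, for knots and links together. The ordinary and the inverted state sum come from a single torus integral, and the sign between them comes from a permutation of the coordinates. As in the original proof, annihilation by the quantum $A$-ideal reduces to a property of the Melvin--Morton--Rozansky expansion. We verify that property for knots and for algebraically connected links.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The series $F_K(x,q)$ of Gukov and Manolescu \cite{GM} is the counterpart, for a knot complement, of the $3$-manifold invariant $\hat Z$ \cite{GPPV}. It is required to re-sum the Melvin--Morton--Rozansky (MMR) expansion \cite{MM,BNG,R1}, a power series in $\hbar=\log q$ whose coefficients are rational functions of $x$. The colored Jones polynomials describe these functions near $x=1$, whereas $F_K$ is a series at $x=\infty$. Park \cite[Theorem 1]{P2} connected the two for homogeneous braid links, by letting some labels of the $R$-matrix state sum run over the negative integers. This note gives a simpler proof of that theorem.

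The original proof builds on \cite{R1,LW}. It turns the ordinary and the inverted state sum into two random walks and evaluates each by the Foata--Zeilberger formula \cite{FZ}. The two resulting determinants are matched term by term, through a bijection of multi-cycles that is checked for each type of crossing, and a further parity argument accounts for the sign. The proof is written for knots. Passaro and San Mart\'in Su\'arez \cite{PS} treat links and more general expansions, again in the language of walks and multi-cycles.

We never form the second walk or its determinant. The idea can be seen in the integral
\[
\frac{1}{(2\pi i)^2}\int_{|z_1|=|z_2|=1}\frac{dz_1\wedge dz_2}{y_1y_2},
\qquad y_1=z_1-t_1z_2,\quad y_2=z_2-t_2z_1 .
\]
Geometric series show that it equals $\sum_{n\ge0}(t_1t_2)^n$ when $t_1,t_2$ are small, and $\sum_{n<0}(t_1t_2)^n$ when they are large. Multiplying by the Jacobian $1-t_1t_2$ turns the integrand into $d\log y_1\wedge d\log y_2$. In the first case $(y_1,y_2)$ winds like $(z_1,z_2)$, and in the second like $(z_2,z_1)$. So the two sums are $+1/(1-t_1t_2)$ and $-1/(1-t_1t_2)$. Lemma \ref{lem:inv} is this computation with one variable for each segment of a link diagram. It evaluates both state sums at once, signs included.

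The technique is classical: see Good's proof of MacMahon's master theorem \cite{Good}, and Jacobi's formula for changing variables in a residue, as presented in \cite{Xin}. The statement of Lemma \ref{lem:inv} is a form of \cite[Lemma 1]{P2}; our contribution is its proof. Obtaining the higher orders in $\hbar$ by differentiation is Rozansky's idea \cite{R1}, which Park applied to negative labels. We prove the version we need in Lemma \ref{lem:poly}. No result of \cite{P2} is used.

One point of scope should be stated plainly. To conclude that the quantum $A$-ideal annihilates $F_L$, \cite{P2} takes as known that it annihilates the MMR expansion. We make the same reduction for all homogeneous braid links, and we prove this input for knots and for algebraically connected links. For the remaining links we know no proof of the input. For them, that one conclusion is conditional on it, here as in \cite{P2}.

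\subsection*{Organization of the paper}
Section \ref{sec:sums} states and proves the main theorem. Section \ref{sec:rec} supplies the input about the quantum $A$-ideal, and does not involve inversion. Section \ref{sec:future} lists two questions.

\subsection*{Notations}
We put $[m]=(q^{m/2}-q^{-m/2})/(q^{1/2}-q^{-1/2})$. For integers $r'<r$, the product $\prod_{l=r+1}^{r'}f(l)$ means $\prod_{l=r'+1}^{r}f(l)^{-1}$. For $a,a'\in\Z$,
\[
\qbin{a}{a'}_q=\prod_{l=1}^{r}\frac{1-q^{a-r+l}}{1-q^l},
\qquad
r=\begin{cases}a'&\text{if }a'\ge0,\\ a-a'&\text{if }a'<0,\end{cases}
\]
except that the value is $0$ if $r<0$. This is a Laurent polynomial in $q$, and $\binom{a}{a'}$ denotes its value at $q=1$.

The link $L$ has components $L_1,\dots,L_d$, with variables $x_1,\dots,x_d$ and linking numbers $\lk_{ij}$. Its zero-framed colored Jones polynomial is $J_L(m_1,\dots,m_d)$, normalized to be $[m]$ for the unknot. Let $\F=\Q(x_1^{1/4},\dots,x_d^{1/4})$. Expansion \emph{at $x=\infty$} means expansion by decreasing total degree, that is, as a Laurent series in $x_1^{-1/4}$ with the ratios $x_i/x_1$ held fixed.

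\section{Inverted state sums}\label{sec:sums}

\subsection{The extended $R$-matrix}
Let $L$ be the closure of a braid $\beta$ on $N\ge2$ strands. The edges of the closed braid diagram are called \emph{segments}. They form a set $E$ and are arranged in $N$ columns. Write $x_e$ for the variable of the component containing $e\in E$. The closing segment $e_0$ of the first column is the \emph{open segment}, and we take it to lie on $L_1$. Let $C$ be the set of the other $N-1$ closing segments.

Fix labels $n\in\Z^E$. At a crossing of sign $\epsilon$, let $o,u$ be the incoming over- and under-segments, and $o',u'$ the outgoing ones. Thus $o$ and $u'$ share a column, which is the left one if $\epsilon=1$ and the right one if $\epsilon=-1$. Put
\[
(a,b,a',b')=(n_o,n_u,n_{o'},n_{u'}),\qquad \sq=q^\epsilon,\quad X=x_o^\epsilon,\quad Y=x_u^\epsilon .
\]
The weight of the crossing is
\begin{equation}\label{eq:R}
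R=\delta_{a+b,a'+b'}\;\sq^{\,a'b+\frac{a'+b}{2}+\kappa}\,X^{-\frac{b+b'+1}{4}}\,Y^{-\frac{3a'-a+1}{4}}\qbin{a}{a'}_{\sq}\prod_{l=b+1}^{b'}(1-\sq^{\,l}Y^{-1}),
\end{equation}
where $\kappa=\frac12$ if the two strands belong to one component and $\kappa=\frac14$ otherwise. This is a single formula for the matrices $\check R^{\pm1}$ of \cite[\S2.1]{P2}. In the notation used there, $(a,b,a',b')$ is $(i,j,j',i')$ at a positive crossing and $(j,i,i',j')$ at a negative one. The weight of $n$ is
\[
W(n)=\prod_{\text{crossings}}R\;\cdot\prod_{e\in C}x_e^{\frac12}q^{-\frac12-n_e}.
\]
For $I\subset E\setminus\{e_0\}$ let
\[
S_I=\{n\in\Z^E:\ n_{e_0}=0,\quad n_e<0\text{ for }e\in I,\quad n_e\ge0\text{ for }e\notin I\}.
\]
The condition $n_{e_0}=0$ is the standard choice of the vector $v^0$ on the open strand. The \emph{ordinary} state sum is the sum of $W(n)$ over $S_\emptyset$.

\subsection{Homogeneous braid links and the main theorem}
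Suppose that $\beta$ is \emph{homogeneous}: each generator $\sigma_k$ occurs in it, and always with the same sign. Give that sign to column $k+1$, and the sign $+$ to column $1$. The right-hand column of every crossing then has the sign of the crossing.

\begin{defn}[\cite{P2}]\label{def:Z}
Let $I$ be the set of segments in negative columns. Let $s$ be the number of negative columns plus the number of crossings between two negative columns. Define
\[
Z^{\mathrm{inv}}(\beta)=(-1)^s\sum_{n\in S_I}W(n),
\qquad
F_L=(x_1^{\frac12}-x_1^{-\frac12})\,Z^{\mathrm{inv}}(\beta),
\]
where each $W(n)$ is expanded at $x=\infty$.
\end{defn}

This sum converges. If $j,j'$ are the two right-hand labels of a crossing, then a nonzero weight \eqref{eq:R} has total degree
\[
-\tfrac{\epsilon}{2}(j+j'+1)=-\tfrac12\left(|j+\tfrac12|+|j'+\tfrac12|\right),
\]
and the same holds at $q=1$. So a lower bound on the degree of $W(n)$ bounds all right-hand labels. It also bounds the change of the left-hand label at each crossing, which is $j-j'$. Every column contains a right-hand label or the label $n_{e_0}=0$, so all labels are bounded. Hence each coefficient of $F_L$ is a finite sum, and is a Laurent polynomial in $q^{1/4}$.

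We write the MMR expansion as
\[
M_L=(x_1^{\frac12}-x_1^{-\frac12})\sum_{k\ge0}M_k\hbar^k,\qquad M_k\in\F,
\]
and recall its definition.
\begin{itemize}
\item For a knot, the $M_k$ are the rational functions, regular at $x=1$, such that
\begin{equation}\label{eq:MMR}
\frac{J_L(m)}{[m]}=\sum_{k\ge0}M_k(e^{m\hbar})\hbar^k\qquad(q=e^\hbar)
\end{equation}
for all $m\ge1$ \cite{R1}. They are unique. Indeed, the substitution $x=e^{m\hbar}$ turns a power series in $x-1$ and $\hbar$ into a series in $\hbar$ whose coefficients are polynomials in $m$, and these polynomials determine it.

\item For a link with nonzero Alexander--Conway function $\nabla_L$, Rozansky \cite{R2} regularizes the ordinary state sum to
\begin{equation}\label{eq:reg}
\sum_{n\in S_\emptyset}W(n)\lambda^{|n|},\qquad |n|=\sum_{e\in C}n_e .
\end{equation}
This is a power series in $\lambda$, because the labels at each height of the braid add up to $|n|$. Its coefficient of $\hbar^k$ is a rational function of $\lambda$, and $M_k$ is the value at $\lambda=1$. Rozansky proves that $M_L$ is an invariant of the oriented link.
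\end{itemize}
Homogeneous braid links are fibered \cite{St}, so $\nabla_L\ne0$ for them.

Finally, a \emph{$q$-difference operator} is a Laurent polynomial in $q^{1/4}$, $\hat x_i^{1/2}$ and $\hat y_i$. On $J_L$, the operator $\hat x_i$ multiplies by $q^{m_i}$ and $\hat y_i$ replaces $m_i$ by $m_i+1$. On a series $f$ such as $F_L$ or $M_L$,
\begin{equation}\label{eq:action}
\hat x_if=x_if,\qquad \hat y_if=\prod_{j\ne i}x_j^{\lk_{ij}/2}\cdot f\big|_{x_i\mapsto qx_i}.
\end{equation}
The monomial, absent for knots, accounts for the factor $q^{\sum_{i<j}\lk_{ij}m_im_j/2}$ that is omitted from \eqref{eq:R}. For instance, the positive Hopf link has $F_L=1$ and $J_L=[m_1m_2]$.

\begin{thm}[Park]\label{thm:main}
Let $L$ be the closure of a homogeneous braid $\beta$.
\begin{enumerate}
\item $F_L$ depends only on $L$, and not on $\beta$.
\item At $q=e^\hbar$, the series $F_L$ is the expansion of $M_L$ at $x=\infty$.
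\item $F_L$ and $M_L$ are annihilated by the same $q$-difference operators.
\end{enumerate}
\end{thm}

Part (3) is what carries the quantum $A$-polynomial, or $A$-ideal, from $M_L$ over to $F_L$; see Section \ref{sec:rec}.

\subsection{Proof of the theorem}
Parts (1) and (3) follow from (2), as in \cite{P2}. A Laurent polynomial in $q^{1/4}$ is determined by its expansion in $\hbar$, so (2) shows that the invariant $M_L$ determines $F_L$. A $q$-difference operator $P$ commutes with the substitution $q=e^\hbar$ and with expansion at $x=\infty$. Both operations are injective, so $PF_L=0$ if and only if $PM_L=0$.

To prove (2), we first separate off the dependence on $q$. Let $B$ be the $E\times E$ matrix whose nonzero entries are, at each crossing,
\[
B_{oo'}=Y^{-\frac12},\qquad B_{ou'}=(Y/X)^{\frac14}(1-Y^{-1}),\qquad B_{uu'}=X^{-\frac12}.
\]
By \eqref{eq:R}, the value of $W(n)$ at $q=1$ is a monomial independent of $n$ times
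\begin{equation}\label{eq:w}
w(n)=\prod_{\text{crossings}}\delta_{a+b,a'+b'}\binom{a}{a'}B_{oo'}^{\,a'}\,B_{ou'}^{\,a-a'}\,B_{uu'}^{\,b}.
\end{equation}

\begin{lem}\label{lem:poly}
There are polynomials $p_k(n)$ with coefficients in $\F$ such that
\[
W(n)\big|_{q=e^\hbar}=w(n)\sum_{k\ge0}p_k(n)\hbar^k\qquad\text{for all }n\in\Z^E .
\]
\end{lem}

\begin{proof}
For any $f\in1+\hbar\,\F[l][[\hbar]]$ there is a $g$ of the same kind with $g(0)=1$ and $g(l)=g(l-1)f(l)$: take indefinite sums of the polynomial coefficients of $\log f$, and exponentiate. Then $\prod_{l=r+1}^{r'}f(l)=g(r')/g(r)$ for all integers $r,r'$. Let $g_1$ and $g_2$ arise in this way from $(\sq^l-1)/(\epsilon\hbar l)$ and $(1-\sq^lY^{-1})/(1-Y^{-1})$. Whatever the signs of the labels,
\[
\qbin{a}{a'}_{\sq}=\binom{a}{a'}\frac{g_1(a)}{g_1(a')\,g_1(a-a')},
\qquad
\prod_{l=b+1}^{b'}(1-\sq^{\,l}Y^{-1})=(1-Y^{-1})^{b'-b}\,\frac{g_2(b')}{g_2(b)} .
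\]
The only other dependence of $W(n)$ on $q$ is a power of $q$ whose exponent is a polynomial in $n$.
\end{proof}

Next we sum the weights $w(n)$. Take a variable $t_e$ for each $e\ne e_0$, put $t_{e_0}=0$, and let
\[
t^n=\prod_{e\ne e_0}t_e^{n_e},\qquad D(t)=\det(\delta_{ef}-t_eB_{ef})_{e,f\in E}.
\]

\begin{lem}\label{lem:inv}
Let $I\subset E\setminus\{e_0\}$, and let $\pi$ be a permutation of $I$, with $c$ cycles, such that $B_{e,\pi(e)}\ne0$ for all $e\in I$. Then, as formal series in $t$,
\[
D(t)\sum_{n\in S_I}w(n)t^n=(-1)^c .
\]
\end{lem}

\begin{proof}
Each coefficient of this identity is an identity in $\F$, so we may take the $x_i$ to be real numbers greater than $1$. Introduce complex variables $z_e$ and linear forms $\ell_e=\sum_fB_{ef}z_f$. At a crossing,
\[
\ell_o=B_{oo'}z_{o'}+B_{ou'}z_{u'},\qquad \ell_u=B_{uu'}z_{u'} .
\]
Choose a torus $\T=\{|z_e|=\rho_e\}$ on which the first term of each $\ell_o$ is strictly larger in modulus than the second if $o'\in I$, and strictly smaller if $o'\notin I$. This is possible because different crossings have different outgoing segments. The only segment that $\pi$ can send to $o'$ is $o$. So for every $e\in I$, the largest term of $\ell_e$ is $B_{e,\pi(e)}z_{\pi(e)}$.

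Let $n\in S_I$. On $\T$, the binomial series for $\ell_o^{\,a}$ runs over the exponents $a'\ge0$ of $z_{o'}$ if $o'\notin I$, and over the exponents $a-a'\ge0$ of $z_{u'}$ if $o'\in I$. These are the two cases in the definition of $\binom{a}{a'}$. Hence the coefficient of $z_{o'}^{a'}z_{u'}^{b'}$ in $\ell_o^{\,a}\ell_u^{\,b}$ is the factor of this crossing in \eqref{eq:w}, and
\[
w(n)=\int_\T\ \prod_e\Big(\frac{\ell_e}{z_e}\Big)^{n_e}\bigwedge_e\frac{dz_e}{2\pi i\,z_e}.
\]
Take $|t_e|$ large for $e\in I$ and small for $e\notin I$, and put $y_e=z_e-t_e\ell_e$. The geometric series in $t_e\ell_e/z_e$ converge uniformly on $\T$, with sum $-z_e/y_e$ for $e\in I$ and $z_e/y_e$ for $e\notin I$. Since $\bigwedge_e dy_e=D(t)\bigwedge_e dz_e$, we get
\[
D(t)\sum_{n\in S_I}w(n)t^n=(-1)^{|I|}\int_\T\ \bigwedge_e\frac{dy_e}{2\pi i\,y_e}.
\]
Extend $\pi$ by the identity outside $I$. On $\T$, each $y_e$ is a nonzero constant times $z_{\pi(e)}(1+r_e)$ with $|r_e|<1$. Thus $dy_e/y_e$ differs from $dz_{\pi(e)}/z_{\pi(e)}$ by the exact form $d\log(1+r_e)$. By Stokes' theorem the last integral is $\sgn\pi$, and $(-1)^{|I|}\sgn\pi=(-1)^c$. The formal identity follows from uniqueness of Laurent expansions in $t$.
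\end{proof}

Write $\theta_e=t_e\,\partial/\partial t_e$, with $\theta_{e_0}=0$, and define rational functions
\[
Z_k(t)=p_k(\theta)\,\frac{1}{D(t)} .
\]
They do not depend on $I$.

\begin{cor}\label{cor:sum}
Let $I,\pi,c$ be as in Lemma \ref{lem:inv}, and let $\K\supset\F$ be a field of formal Laurent series in one variable. Give the $t_e$, $e\ne e_0$, values in $\K^\times$ such that $w(n)t^n\to0$ on $S_I$. Then $D(t)\ne0$, and
\[
(-1)^c\sum_{n\in S_I}w(n)p_k(n)t^n=Z_k(t)\qquad\text{in }\K .
\]
\end{cor}

\begin{proof}
Replace $t_e$ by $t_e\exp\tau_e$. Rational factors do not affect convergence in $\K$, so the sum in Lemma \ref{lem:inv} becomes an element of $\K[[\tau]]$. By the lemma, it is $(-1)^c$ times the inverse of $D(t\exp\tau)$. Apply $p_k(\partial/\partial\tau)$ and set $\tau=0$.
\end{proof}

It remains to apply the corollary to the two state sums. By Lemma \ref{lem:poly}, its left side is in each case the coefficient of $\hbar^k$.

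\smallskip
\noindent\emph{The inverted sum.} Let $I$ be as in Definition \ref{def:Z}. At a crossing with just one negative column, that column contains $o$ and $u'$, and we put $\pi(o)=u'$. At a crossing with two negative columns, put $\pi(o)=o'$ and $\pi(u)=u'$. The permutation that always stays in its column has one cycle for each negative column, and $\pi$ differs from it by one transposition for each crossing of the second kind. So $c\equiv s\pmod 2$. We saw that $w(n)\to0$ at $x=\infty$. The corollary, with $t_e=1$ for $e\neq e_0$, gives $D(1)\ne0$ and
\begin{equation}\label{eq:inverted}
Z^{\mathrm{inv}}(\beta)\big|_{q=e^\hbar}=\sum_{k\ge0}Z_k(1)\hbar^k,\qquad\text{expanded at }x=\infty .
\end{equation}

\noindent\emph{The ordinary sum for a link.} Take $I=\emptyset$ and $\K=\F((\lambda))$, with $t_e=\lambda$ on $C$ and $t_e=1$ on the other segments $e\neq e_0$. The coefficient of $\hbar^k$ in \eqref{eq:reg} is then $Z_k(t)$. Since $D(1)\ne0$, we may set $\lambda=1$, and $M_k=Z_k(1)$.

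\smallskip
\noindent\emph{The ordinary sum for a knot.} Let $n\in S_\emptyset$ have nonzero weight. Starting from $e_0$ and following the knot, the label increases only at under-crossings, by $b'-b\ge0$. So every label is at most the total increase $\nu$, while the products in \eqref{eq:R} place $W(n)$ in the ideal $(x-1,\hbar)^\nu$. The ordinary sum therefore converges in $\Q[[x-1,\hbar]]$. By the corollary with $I=\emptyset$ and $\K=\Q((x-1))$, it equals $\sum_kZ_k(1)\hbar^k$.

Now set $x=q^m$. If some label is at least $m$, then the first crossing at which this happens contributes the factor $1-\sq^mY^{-1}=0$. The terms with all labels below $m$ form the usual $R$-matrix state sum for $J_L(m)/[m]$; see \cite{R1,P1}. By \eqref{eq:MMR}, again $M_k=Z_k(1)$.

\smallskip
Together with \eqref{eq:inverted}, this proves (2), and with it Theorem \ref{thm:main}.\qed

\begin{eg}[Figure-eight knot]
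For $\beta=\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-1}$, a state of nonzero weight is determined by the labels $(0,i,j)$ of the closing segments, and $w=\binom{j}{i}(1-x)^{2j-i}$. Summing over $i\ge0$ gives $\big((1-x)(2-x)\big)^j$. The sum over $j\ge0$ converges at $x=1$, and the sum over $j<0$ converges at $x=\infty$. They are $1/D(1)$ and $-1/D(1)$, where $D(1)=x(3-x-x^{-1})$. The third column is the only cycle, so $c=1$. Since $p_0=x$, we recover $M_0=1/(3-x-x^{-1})$.
\end{eg}

\subsection{Beyond homogeneous braids}
Homogeneity served only to provide $\pi$, convergence at $x=\infty$, and $\nabla_L\neq0$. So let $\beta$ be any braid with $\nabla_L\ne0$, and let $(I,\pi)$ be as in Lemma \ref{lem:inv}, with $w(n)\to0$ on $S_I$ at $x=\infty$. Then the same proof gives Theorem \ref{thm:main} for the sum $(-1)^c\sum_{S_I}W(n)$. This is the extension in \cite[Theorem 2]{P2}, with the open segment not inverted. No new types of crossing have to be checked.

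\section{The quantum $A$-ideal}\label{sec:rec}
Following \cite{P1}, the \emph{quantum $A$-ideal} of $L$ consists of the $q$-difference operators that annihilate $J_L$. For a knot it contains the quantum $A$-polynomial. A link is \emph{algebraically connected} if its components can be ordered so that each one after the first has nonzero linking number with an earlier one. This includes all knots, for which the following statement goes back to \cite{Gar}.

\begin{prop}
If $L$ is algebraically connected, then its quantum $A$-ideal annihilates $M_L$. If $L$ is also a homogeneous braid link, then the ideal annihilates $F_L$.
\end{prop}

\begin{proof}
The second claim follows from the first by Theorem \ref{thm:main}(3). Suppose that $PJ_L=0$. For a knot, \eqref{eq:MMR} says that $M_L$ becomes $(q^{1/2}-q^{-1/2})J_L(m)$ at $x=q^m$. So $PM_L$ vanishes at $x=q^m$ for all large $m$, and hence is zero.

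For a link, order the components as above, so that $\xi_r=\prod_{i<r}x_i^{\lk_{ir}/2}\ne1$ for $r\ge2$. We use the Main Theorem of \cite{R2}, which in our normalization provides the following. For $1\le r\le d$ and positive integer colors $m_{r+1},\dots,m_d$, there is a series $M^{(r)}$ in $\hbar$ whose coefficients are rational in $x_1^{1/2},\dots,x_r^{1/2}$ and have no pole along $x_r=1$. These series satisfy
\begin{gather*}
M^{(d)}=M_L,\qquad M^{(1)}\big|_{x_1=q^{m_1}}=(q^{\frac12}-q^{-\frac12})J_L,\\
M^{(r-1)}=\xi_r^{\,m_r}M^{(r)}\big|_{x_r=q^{m_r}}-\xi_r^{-m_r}M^{(r)}\big|_{x_r=q^{-m_r}}\qquad(r\ge2).
\end{gather*}
Let operators act on $M^{(r)}$ by \eqref{eq:action} for the sublink $L_1\cup\dots\cup L_r$, and on the remaining colors as they act on $J_L$. As for knots, $PM^{(1)}=0$ whenever those colors are large. If $PM^{(r-1)}=0$, then for all large $m$,
\[
\xi_r^{\,m}\,(PM^{(r)})\big|_{x_r=q^{m}}=\xi_r^{-m}\,(P'M^{(r)})\big|_{x_r=q^{-m}},
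\]
where $P'$ is $P$ with $\hat x_r$ and $\hat y_r$ inverted. At each order in $\hbar$, the two sides are $\xi_r^{\,m}$ and $\xi_r^{-m}$ times polynomials in $m$. Since $\xi_r$ is a nonconstant monomial, both sides vanish. So $PM^{(r)}=0$, and induction gives $PM_L=0$.
\end{proof}

\section{Future directions}\label{sec:future}
\begin{itemize}
\item Does the quantum $A$-ideal annihilate $M_L$ when $L$ is not algebraically connected? The argument above separates the two orientations of a component by means of a linking number, and it breaks down when none is available. By Theorem \ref{thm:main}(3), for homogeneous braid links the question is equivalent to the same question for $F_L$.
\item Is there a version of the integral in Lemma \ref{lem:inv} for generic $q$, which relates the two state sums without expanding in $\hbar$?
\end{itemize}

\end{document}
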